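\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{nummer}{}[section]
\newtheorem{thm}[nummer]{Theorem}
\newtheorem{lm}[nummer]{Lemma}
\newtheorem{fct}[nummer]{Fact}
\newtheorem{cor}[nummer]{Corollary}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\rmk}{\noindent{\bf Remark: }}
\newcommand{\eop}{\hfill$\dashv$\par\medskip}
\newcommand{\reals}{[\omega]^{\omega}}
\newcommand{\parto}{(\omega)^{\omega}}
\newcommand{\MU}{\mathbf{M}_U}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\Large\sc An asymmetry between two Ramsey properties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
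\end{center}

\begin{abstract}
We construct, without large cardinals, a model of ZFC in which every
ordinal definable set of reals has the Ramsey property, while some
lightface $\Delta^1_2$ set does not have the dual-Ramsey property of
Carlson and Simpson. Thus, for sets definable without real parameters, no
amount of the Ramsey property implies the dual-Ramsey property, even at the
first level where it can fail. The model is obtained from $L$ by adding an
increasing $\omega_1$-chain of Mathias reals such that every real is
constructible from one member of the chain. Further we show that the same
model separates the Ramsey property from every regularity property of a
similar kind which cannot be derived from it in $L$ by means of a Borel
map. This dichotomy covers the topological Ramsey spaces and the classical
tree forcings.
\end{abstract}

\section{Notations and definitions}

For set theory and forcing we refer to \cite{Jech}, and for descriptive set
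theory to \cite{Kechris}. A natural number is the set of its predecessors,
and $(m,k)$ denotes $\{n\in\omega:m<n<k\}$. We write $x\subs^*y$ if
$x\setminus y$ is finite, and $x=^*y$ if $x\subs^*y\subs^*x$. Borel sets
and Borel functions are identified with their codes and are reinterpreted
in larger models. The classes $\Sigma^1_n$ and $\Delta^1_n$ are always
lightface, and OD stands for ordinal definable.

\subsubsection*{The two Ramsey properties}

For a finite $s\subs\omega$ and an infinite $A\subs\omega$ lying above $s$,
the {\em Ellentuck neighborhood\/} $[s,A]^\omega$ consists of the infinite
$x$ with $s\subs x\subs s\cup A$. A set $S\subs\reals$ is {\em Ramsey\/} if
for some infinite $X$ the set $[X]^\omega$ is contained in $S$ or disjoint
from $S$.

Let $\parto$ be the set of partitions of $\omega$ into infinitely many
blocks. We list the blocks of $X\in\parto$ as $X(0),X(1),\ldots$ in the
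order of their least elements. The set $(X)^\omega$ consists of those
$Y\in\parto$ whose blocks are unions of blocks of $X$. A set $S\subs\parto$
is {\em dual-Ramsey\/} if for some $X\in\parto$ the set $(X)^\omega$ is
contained in $S$ or disjoint from $S$ (cf.\,\cite{CS}).

\subsubsection*{Cube systems}

A {\em cube system\/} on a Polish space $T$ is given by a Borel set $Z$ of
reals and a Borel set $C\subs Z\times T$ with non-empty sections $C_a$
($a\in Z$), called {\em cubes}, such that the following holds.
\begin{quote}
If a cube is covered by countably many Borel sets, then one of these sets
contains a cube.
\end{quote}
For example, the Ellentuck neighborhoods of a topological Ramsey space with
countably many finite approximations form a cube system, by the abstract
Ellentuck theorem (cf.\,\cite{To}). So do the sets of branches of Sacks,
Silver, Miller or Laver trees, and the compact sets of positive measure.

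A set $S\subs T$ is {\em regular\/} if it contains a cube or is disjoint
from a cube. It is {\em cube-free\/} if it contains no cube. A
{\em reduction\/} is a Borel function $f:\reals\to T$ such that the image
of every Ellentuck neighborhood contains a cube. If $f$ is a reduction and
$f^{-1}[S]$ is Ramsey, then $S$ is regular. This is the usual way to derive
a regularity property from the Ramsey property. By a cube system {\em of
$L$\/} we mean a constructible code which defines a cube system in $L$.

\subsubsection*{The main result}

\begin{thm}\label{thm:main}
If ZF is consistent, then so is ZFC together with the following statements.
\begin{enumerate}
\item[(a)] Every OD set of reals is Ramsey.
\item[(b)] There is a $\Delta^1_2$ set of partitions which is not
dual-Ramsey.
\item[(c)] For every cube system of $L$ which has no reduction in $L$,
there is an OD set which is not regular.
\item[(d)] $\omega_1=\omega_1^L$.
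\end{enumerate}
\end{thm}

Halbeisen \cite{Ha} proved that the dual-Ramsey property for a projective
class implies the Ramsey property for that class, and asked whether the
converse holds at the second level. By (a) and (b), the parameter-free
converse fails at every level $n\geq2$ and also for OD sets. The complexity
in (b) is optimal, because analytic sets are dual-Ramsey \cite{CS}. We do
not obtain the version of (a) with arbitrary real parameters; see the
Appendix.

\medskip
\rmk The closest earlier asymmetries known to us concern cardinal
invariants. Spinas \cite{Sp} showed that the dual-shattering cardinal can
be smaller than $\mathfrak h$, and Brendle \cite{Br} showed that this can
happen under Martin's Axiom. In Solovay's model the two properties cannot
be told apart, since all definable sets have both (cf.\,\cite{Ma},
\cite{CS}, and \cite{Yu} for arbitrary topological Ramsey spaces). As in
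\cite{So} and \cite{Sh}, we will prove (a) by showing that the truth of a
statement about a generic real depends only on its generic filter. The
point is to achieve this without making the constructible reals countable,
and without adding any real beyond those found in single Mathias extensions
of $L$.

\section{Basic facts}\label{sec:basic}

From now on the ground model is $L$, and $U\in L$ is a Ramsey ultrafilter.
It may be arbitrary until Section~\ref{sec:other}. The forcing notion $\MU$
consists of the pairs $\la s,A\ra$ with $A\in U$ lying above $s$, ordered by
inclusion of the sets $[s,A]^\omega$. Its generic real is denoted by
$\dot x$. An infinite set $x\subs\omega$ in an extension of $L$ is called a
{\em $U$-real\/} if $x\subs^*A$ for all $A\in U$. The following results are
due to Mathias \cite{Ma}.

\begin{fct}\label{fct:Mathias}
\begin{enumerate}
\item[(i)] If $A_n\in U$ for $n\in\omega$, then there is an $A\in U$ such
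that $A\setminus(n+1)\subs A_n$ for all $n\in A$.
\item[(ii)] For every Borel set $B\subs\reals$ and every finite $s$, there
is an $A\in U$ such that $[s,A]^\omega$ is contained in $B$ or disjoint
from $B$.
\item[(iii)] A real is $\MU$-generic over $L$ if and only if it is a
$U$-real.
\end{enumerate}
\end{fct}

Let $\B$ be the complete Boolean algebra of $\MU$. It is ccc and has size
$\aleph_1$. For a $U$-real $x$ and $b\in\B$, we write $x\in b$ if $b$
belongs to the generic filter determined by $x$. Every real of $L[x]$ has
the form $h(x)$ for a Borel function $h\in L$. Every $b\in\B$ is the
Boolean value of a statement ``$\dot x\in B$'' with $B$ Borel. Hence, by
(ii), for every $s$ there is an $A\in U$ with $\la s,A\ra\leq b$ or
$\la s,A\ra\leq-b$.

\begin{fct}\label{fct:diag}
Let $B_j$ $(j\in\omega)$ be Borel subsets of $\reals$. There is an $A\in U$
such that for all $k\in A$, $r\subs k+1$ and $j\leq k$, the set
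$[r,A\setminus(k+1)]^\omega$ is contained in $B_j$ or disjoint from $B_j$.
\end{fct}

\proof For each $k$ there are only finitely many pairs $r,j$. By
Fact~\ref{fct:Mathias}(ii), one set $A_k\in U$ works for all of them. Now
apply Fact~\ref{fct:Mathias}(i). \eop

\subsubsection*{Projections and selectors}

A {\em projection\/} is a Borel function $f:\reals\to\reals$, coded in $L$,
such that $f(x)\subs^*x$ for all $x$. It maps $U$-reals to $U$-reals, and
so it induces a complete homomorphism
$$f^*:\B\to\B,\qquad f^*(c):=\val{f(\dot x)\in c}.$$
For $b\in\B$ let $f_*(b):=\prod\{c:b\leq f^*(c)\}$. Then
$b\leq f^*(f_*(b))$, and
$$c\cdot f_*(b)\neq0\quad\Longleftrightarrow\quad b\cdot f^*(c)\neq0.$$
We call $f$ {\em faithful\/} if $f^*$ is injective, that is, if $f_*(1)=1$.
Note that if $x$ is a $U$-real and $y\in L[x]$ is an infinite set with
$y\subs^*x$, then $y=f(x)$ for some projection $f$. To see this, take a
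Borel $h\in L$ with $h(x)=y$, and replace it by the identity wherever it
violates the definition of a projection.

A {\em selector\/} is a set $E\in L$ of finite subsets of $\omega$ such
that every infinite subset of $\omega$ has infinitely many initial segments
in $E$. This is a $\Pi^1_1$ property of $E$, hence absolute. For
$x\in\reals$ let
$$E(x):=\{k\in x:x\cap k\in E\}.$$
So $E$ decides whether the next element of $x$ is kept before that element
is seen.

\begin{lm}\label{lm:selector}
For every projection $f$ there is a selector $E_f$ such that
$f(x)=^*E_f(x)$ for all $U$-reals $x$.
\end{lm}

\proof Take $A$ from Fact~\ref{fct:diag} for the sets
$B_j:=\{x:j\in f(x)\}$. For $k\in A$ and $r\subs k$, the statement
$k\in f(x)$ has the same truth value $\varepsilon(r,k)\in\{0,1\}$ for all
$x\in[r\cup\{k\},A\setminus(k+1)]^\omega$. Let $E$ be the set of all finite
$r$ such that $\varepsilon(r,k)=1$ for $U$-almost all $k$. By
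Fact~\ref{fct:Mathias}(i) there is an $A'\subs A$ in $U$ such that for all
$m<k$ in $A'$ and all $r\subs m+1$,
$$\varepsilon(r,k)=1\quad\Longleftrightarrow\quad r\in E.$$
Hence $f(x)=^*E(x)$ for every infinite $x\subs^*A'$. In particular, each
such $x$ has infinitely many initial segments in $E$. It follows that
$$E_f:=E\cup\{r\neq\emptyset:\max(r)\notin A'\}$$
is a selector, and that $f(x)=^*E_f(x)$ for all infinite $x\subs^*A'$. The
last statement is $\Pi^1_1$ in the codes, so it applies to $U$-reals. \eop

\rmk Selectors are the canonical maps of Pr\"omel and Voigt \cite{PV}, and
Lemma~\ref{lm:selector} is an easy case of their kind of canonization.

\subsubsection*{Rich sets}

Let $E$ be a selector. A set $w\subs\omega$ {\em fills\/} the interval
$(m,k)$ for $E$ if for every $r\subs m+1$ there is a set
$h\subs w\cap(m,k)$, possibly empty, with $r\cup h\in E$. If $w$ is
infinite and $m$ is given, then $w$ fills $(m,k)$ for all sufficiently
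large $k$. Indeed, each of the finitely many sets
$r\cup(w\setminus(m+1))$ has arbitrarily long initial segments in $E$.

A {\em gap\/} of $y\in\reals$ is an interval $(m,k)$ where $m<k$ are
consecutive elements of $y$. We say that $w$ is {\em $E$-rich over\/} $y$
if $w$ fills all but finitely many gaps of $y$ for $E$. The following is
immediate from the definition.

\begin{fct}\label{fct:mono}
If $w$ is $E$-rich over $y$, $w\subs^*w'$, and $y'\subs^*y$ is infinite,
then $w'$ is $E$-rich over $y'$.
\end{fct}

\begin{lm}\label{lm:nested}
Let $x\in\reals$ and let $E_j$ $(j\in\omega)$ be selectors. There are
infinite sets $w_0\subs w_1\subs\ldots\subs x$ such that $w_{n+1}$ is
$E_j$-rich over $w_n$ for all $n$ and $j$.
\end{lm}

\proof Let $m_0:=\min(x)$. Given $m_N\in x$, put $v^N_N:=x\setminus m_N$.
For $n=N-1,\ldots,0$ choose an infinite $v^N_n\subs v^N_{n+1}$ with least
element $m_N$, so thin that $v^N_{n+1}$ fills every gap of $v^N_n$ for each
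of $E_0,\ldots,E_N$. Let $m_{N+1}$ be the second element of $v^N_0$. Now
define
$$w_n:=\bigcup_{N\in\omega}\{k\in v^N_{\min(n,N)}:m_N\leq k\leq m_{N+1}\}.$$
Every $w_n$ contains all the numbers $m_N$. So each gap of $w_n$ lies
between $m_N$ and $m_{N+1}$ for some $N$. If $N>n$ and $N\geq j$, then it
is a gap of $v^N_n$, and $w_{n+1}$ fills it for $E_j$. \eop

\section{Lifting Mathias reals}

In this section we show that a $U$-real has a generic preimage under a
given projection as soon as there is a sufficiently rich $U$-real over it.
Then we use this to bound countable chains of copies of $\B$ by a single
copy.

\begin{lm}\label{lm:lift}
Let $f$ be a projection and $b\in\B$. In any generic extension of $L$, let
$y$ and $w$ be $U$-reals such that $y\in f_*(b)$ and $w$ is $E_f$-rich over
$y$. Then there is a $U$-real $x\in b$ with $x\subs^*y\cup w$ and $f(x)=y$.
\end{lm}

\proof Write $E$ for $E_f$. Call a condition $\la t,B\ra$ {\em liftable\/}
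if there is a condition $\la s,A\ra\leq b$ with $s\neq\emptyset$ such that,
for $n:=\max(s)$, we have $t\subs n+1$, $B\subs A$, and
\begin{enumerate}
\item[($\alpha$)] $\la s,A\ra$ forces
$f(\dot x)=t\cup(E(\dot x)\setminus(n+1))$;
\item[($\beta$)] $A$ fills $(m,k)$ for $E$ whenever $m<k$ belong to
$\{n\}\cup B$.
\end{enumerate}
The set of liftable conditions belongs to $L$.

First suppose that $y\in[t,B]^\omega$, where $\la t,B\ra$ is liftable with
witness $\la s,A\ra$. We construct the required $x$ inside $[s,A]^\omega$.
Let $k_0:=n$, and let $k_1<k_2<\ldots$ enumerate $y\setminus t$. Put
$r_0:=s$. Given $r_j$ with maximum $k_j$, use ($\beta$) to choose
$h_j\subs A\cap(k_j,k_{j+1})$ with $r_j\cup h_j\in E$. For large $j$ we can
take $h_j\subs w$, because $w\subs^*A$ and $w$ is $E$-rich over $y$. By
shortening $h_j$, we may assume that $r_j\cup h\notin E$ for every proper
initial segment $h$ of $h_j$. Let
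$$r_{j+1}:=r_j\cup h_j\cup\{k_{j+1}\},\qquad x:=\bigcup_j r_j.$$
The selector keeps $k_{j+1}$ and no element of $h_j$, so
$E(x)\setminus(n+1)=y\setminus t$. We have $x\subs^*y\cup w$, so $x$ is a
$U$-real. Since $x\in[s,A]^\omega$, we get $x\in b$, and ($\alpha$) gives
$f(x)=y$.

It remains to show that the liftable conditions are predense below
$f_*(b)$, for then every $U$-real $y\in f_*(b)$ lies in one of them. Let
$0\neq c\leq f_*(b)$. Then $b\cdot f^*(c)\neq0$. By
Lemma~\ref{lm:selector} there is a condition
$\la s,A\ra\leq b\cdot f^*(c)$, with $s\neq\emptyset$, which forces that
$f(\dot x)$ and $E(\dot x)$ agree above $n=\max(s)$. After shrinking $A$ we
may assume that it decides $f(\dot x)\cap(n+1)$ to be $t$. This gives
($\alpha$). For each $m$, the set $A$ fills $(m,k)$ for almost all $k$, so
Fact~\ref{fct:Mathias}(i) yields a set $B\subs A$ in $U$ with ($\beta$).

To see that $\la t,B\ra$ is compatible with $c$, take a $U$-real $w'$ in
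some generic extension. Thin out $w'\cap B$ to obtain a $U$-real
$y'\in[t,B]^\omega$ over which $w'$ is $E$-rich. The construction above
gives a $U$-real $x'\in[s,A]^\omega$ with $f(x')=y'$. As
$\la s,A\ra\leq f^*(c)$, we have $y'\in c$. So the generic filter of $y'$
contains both $c$ and $\la t,B\ra$. \eop

Let $f_n$ $(n\in\omega)$ be faithful projections, and let $\Q$ be the
direct limit of the Boolean algebras
$$\B\xrightarrow{\ f_0^*\ }\B\xrightarrow{\ f_1^*\ }\B
\xrightarrow{\ f_2^*\ }\cdots.$$
A {\em thread\/} is a sequence $\la y_n:n\in\omega\ra$ of $U$-reals with
$f_n(y_{n+1})=y_n$ for all $n$. A thread {\em meets\/} a set $D\subs\Q$ if
$y_n\in d$ for some $n$ and some $d\in D$ which lies in the $n$th copy of
$\B$.

\begin{lm}\label{lm:bound}
Let $D$ be predense in $\Q$ and let $E$ be a selector. There are faithful
projections $g_n$ $(n\in\omega)$ such that $\MU$ forces the following:
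$\la g_n(\dot x):n\in\omega\ra$ is a thread which meets $D$, and $\dot x$
is $E$-rich over every $g_n(\dot x)$.
\end{lm}

\proof Call a sequence of projections {\em admissible\/} if it has all the
required properties except perhaps faithfulness. We first show that for
every $n$ and every non-zero $c\in\B$ there is an admissible sequence which
forces $g_n(\dot x)\in c$.

Regard $c$ as an element of the $n$th copy of $\B$. Choose $l\geq n$ and a
condition $\la s,A\ra$ in the $l$th copy which is below $c$ and below some
member of $D$. Let $x$ be a $U$-real, and work in $L[x]$. Take
$w_0\subs w_1\subs\ldots\subs x$ from Lemma~\ref{lm:nested} for the
selectors $E,E_{f_0},E_{f_1},\ldots$\,. These sets are $U$-reals. Put
$y_l:=s\cup(w_l\cap A)$, and for $j<l$ define $y_j:=f_j(y_{j+1})$.

Suppose $j\geq l$ and $y_j\subs^*w_j$ is given. By Fact~\ref{fct:mono},
$w_{j+1}$ is $E_{f_j}$-rich over $y_j$. Since $f_j$ is faithful,
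Lemma~\ref{lm:lift} with $b=1$ gives a $U$-real $y_{j+1}\subs^*w_{j+1}$
with $f_j(y_{j+1})=y_j$. In this way we obtain a thread which meets $D$ and
satisfies $y_n\in c$. Each $y_j$ is almost contained in some $w_i$, so $x$
is $E$-rich over it. Names for the reals $y_j$ give the admissible sequence
we wanted.

Thus, for each $n$, the elements $(g_n)_*(1)$ coming from admissible
sequences are dense in $\B$. By the ccc there are admissible sequences
$\la g^i_n:n\in\omega\ra$, $i\in\omega$, such that
$$\sum_{i\in\omega}(g^i_n)_*(1)=1\qquad\mbox{for every }n.$$
We glue them together. Let $m\mapsto\la i_m,s_m\ra$ enumerate
$\omega\times[\omega]^{<\omega}$. For $x\in\reals$ with least element $m$,
let
$$x^\circ:=s_m\cup(x\setminus\{m\}),\qquad
g_n(x):=g^{i_m}_n(x^\circ).$$
Since $x^\circ=^*x$, the sequence $\la g_n:n\in\omega\ra$ is admissible.
Given $n$ and $c\neq0$, there are an $i$ and a condition $\la s,A\ra$
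forcing $g^i_n(\dot x)\in c$. If $\la i,s\ra=\la i_m,s_m\ra$, then
$\la\{m\},A\setminus(m+1)\ra$ forces $\dot x^\circ\in[s,A]^\omega$, and
therefore $g_n(\dot x)\in c$. Hence $g_n$ is faithful. \eop

\section{A chain of Mathias reals}\label{sec:chain}

We now build the forcing notion. An ordinary direct limit at a countable
stage could add unwanted reals. So we pass to a bound given by
Lemma~\ref{lm:bound}, and we preserve the ccc by sealing antichains with
$\diamondsuit$. The sealing method is Jensen's \cite{Je}.

\begin{thm}\label{thm:chain}
There is a ccc extension $W$ of $L$ which contains a sequence
$\la z_\xi:\xi<\omega_1\ra$ of $U$-reals with the following properties.
\begin{enumerate}
\item[(i)] If $\xi<\eta$, then $z_\xi\subs^*z_\eta$ and
$z_\xi\in L[z_\eta]$.
\item[(ii)] Every real of $W$ belongs to some $L[z_\xi]$.
\item[(iii)] For every selector $E$ and every $\xi$, there is an $\eta>\xi$
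such that $z_\eta$ is $E$-rich over $z_\xi$.
\end{enumerate}
\end{thm}

\proof Work in $L$. Let $\la E_\delta:\delta<\omega_1\ra$ list the
selectors, each of them uncountably often. Let
$\la D_\delta:\delta<\omega_1\ra$, with $D_\delta\subs\delta\times\delta$,
be a $\diamondsuit$-sequence for subsets of $\omega_1\times\omega_1$. For
$\xi<\omega_1$ let $\B_\xi$ be a copy of $\B$ with underlying set
$\{\xi\}\times\omega_1$. We construct faithful projections $f_{\xi\eta}$
for $\xi\leq\eta$, with $f_{\xi\xi}$ the identity, such that
$f_{\xi\eta}(f_{\eta\zeta}(x))=f_{\xi\zeta}(x)$ for all $U$-reals $x$. The
map $f_{\xi\eta}^*$ then makes $\B_\xi$ a complete subalgebra of $\B_\eta$.

At a stage $\delta>0$, let $\Q_\delta$ be the direct limit of the algebras
$\B_\xi$, $\xi<\delta$. Let $D$ be the subset of $\Q_\delta$ represented by
$D_\delta$ if this set is predense in $\Q_\delta$, and let $D:=\{1\}$
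otherwise. Choose a non-decreasing sequence $\la\xi_n:n\in\omega\ra$
cofinal in $\delta$ (a constant one if $\delta$ is a successor). Apply
Lemma~\ref{lm:bound} to the projections $f_{\xi_n\xi_{n+1}}$, to $D$ and to
$E_\delta$. For $\xi<\delta$ put
$f_{\xi\delta}:=f_{\xi\xi_n}\circ g_n$, where $n$ is least with
$\xi\leq\xi_n$. Then $D$ is predense in $\B_\delta$.

Let $\Pp$ be the direct limit of all the $\B_\xi$. Each $\B_\xi$ is a
complete subalgebra of $\Pp$. To see that $\Pp$ is ccc, let $I$ be a
maximal antichain, and identify it with a set of representatives in
$\omega_1\times\omega_1$. For each $\xi$, the projections of the members of
$I$ to $\B_\xi$ have supremum $1$. As $\B_\xi$ is ccc, there is a countable
$I_\xi\subs I$ such that every non-zero element of $\B_\xi$ is compatible
with a member of $I_\xi$. By $\diamondsuit$ there is a limit ordinal
$\delta$ such that $I_\xi\subs\delta\times\delta$ for all $\xi<\delta$ and
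$D_\delta=I\cap(\delta\times\delta)$. Then $D_\delta$ is predense in
$\Q_\delta$. By construction it is predense in $\B_\delta$, and hence in
$\Pp$. Therefore $I=D_\delta$, which is countable.

Let $G$ be $\Pp$-generic over $L$, let $W:=L[G]$, and let $z_\xi$ be the
$U$-real determined by $G\cap\B_\xi$. Then $z_\xi=f_{\xi\eta}(z_\eta)$,
which gives (i). By the ccc, every real has a name involving only countably
many conditions, which gives (ii). Finally $z_\delta$ is $E_\delta$-rich
over all earlier $z_\xi$, which gives (iii). \eop

In $W$ let
$$\Z:=\{y\in\reals:y\subs^*z_\xi\mbox{ for some }\xi<\omega_1\}.$$
Every member of $\Z$ is a $U$-real, and $\Z$ is closed under passing to
infinite subsets.

\begin{cor}\label{cor:Z}
The following hold in $W$ for every $y\in\Z$.
\begin{enumerate}
\item[(i)] For every real $u$ there are an $x\in\Z$, a projection $f$ and a
Borel function $k\in L$ with $f(x)=y$ and $k(x)=u$.
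\item[(ii)] For every projection $f$ and every $b\in\B$, we have
$y\in f_*(b)$ if and only if $y=f(x)$ for some $x\in\Z$ with $x\in b$.
\end{enumerate}
\end{cor}

\proof For (i) take $x=z_\eta$, where $\eta$ is so large that
$y\subs^*z_\eta$ and $y,u\in L[z_\eta]$. In (ii) the implication from right
to left follows from $b\leq f^*(f_*(b))$. For the other direction let
$y\subs^*z_\xi$, and take $\eta>\xi$ such that $z_\eta$ is $E_f$-rich over
$z_\xi$, hence over $y$. Lemma~\ref{lm:lift} gives a preimage $x\in b$ with
$x\subs^*y\cup z_\eta\subs^*z_\eta$. \eop

\section{On the Ramsey property}

Corollary~\ref{cor:Z} says that on $\Z$ a quantifier over the reals can be
replaced by the operations $f_*$, which are computed in $L$. We use this to
eliminate all quantifiers.

Let $\LL$ be the least class of formulas, each with finitely many free
variables, which contains the arithmetical formulas in real variables and
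is closed under negation, quantifiers $\exists v$ over the reals, and
disjunctions of well-ordered families. The next fact is standard.

\begin{fct}\label{fct:LR}
Every set of reals which is OD in $L(\R)$ is defined by a formula of $\LL$
which belongs to $L$.
\end{fct}

\proof By reflection, the set is definable over some $L_\theta(\R)$ from
ordinals. Each element of $L_\theta(\R)$ is the value, at finitely many
reals, of a term built from finitely many ordinals and first order
formulas. So a quantifier over $L_\beta(\R)$ can be replaced by a
disjunction over the terms for elements of $L_\beta(\R)$, each followed by
finitely many quantifiers over the reals. Atomic statements about terms are
unravelled by recursion on the ranks of the terms, as in a ramified forcing
language. This recursion refers only to ordinals and formulas, so it can be
carried out in $L$. \eop

Work in $L$. Let $\Phi(v_1,\ldots,v_n)$ be a formula of $\LL$, and let $h$
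be a Borel function from $\reals$ to $n$-tuples of reals. We define
$\|\Phi,h\|\in\B$ by recursion on $\Phi$:
\begin{align*}
\|\Phi,h\|&:=\val{\Phi(h(\dot x))}\quad\mbox{if $\Phi$ is arithmetical},\\
\|\neg\Phi,h\|&:=-\|\Phi,h\|,\\
\Big\|\bigvee_i\Phi_i,h\Big\|&:=\sum_i\|\Phi_i,h\|,\\
\|\exists v\,\Phi,h\|&:=\sum_{f,k}f_*\big(\|\Phi,\la h\circ f,k\ra\|\big).
\end{align*}
In the last line $f$ ranges over the projections and $k$ over the Borel
functions from $\reals$ to the reals.

\begin{lm}\label{lm:truth}
For all such $\Phi,h\in L$ and all $y\in\Z$,
$$W\models\Phi(h(y))\quad\Longleftrightarrow\quad y\in\|\Phi,h\|.$$
\end{lm}

\proof We use induction on $\Phi$, for all $h$ and $y$ at once. The first
three cases hold because $y$ is generic over $L$.

Suppose that $W\models\Phi(h(y),u)$ for some real $u$. Take $x,f,k$ from
Corollary~\ref{cor:Z}(i). Then $W\models\Phi(h(f(x)),k(x))$. By induction
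$x$ belongs to $b:=\|\Phi,\la h\circ f,k\ra\|$, and so
$y\in f_*(b)\leq\|\exists v\,\Phi,h\|$.

Conversely, suppose that $y\in\|\exists v\,\Phi,h\|$. By genericity there
are $f$ and $k$ such that $y\in f_*(b)$, where
$b:=\|\Phi,\la h\circ f,k\ra\|$. By Corollary~\ref{cor:Z}(ii) there is an
$x\in\Z$ with $x\in b$ and $f(x)=y$. By induction
$W\models\Phi(h(y),k(x))$. \eop

\begin{thm}\label{thm:Ramsey}
In $W$, every subset of $\reals$ which is OD in $L(\R)$ is Ramsey.
\end{thm}

\proof Let $S$ be such a set. By Fact~\ref{fct:LR} and
Lemma~\ref{lm:truth}, with $h$ the identity, there is a $b\in\B$ such that
for all $y\in\Z$ we have $y\in S$ if and only if $y\in b$. Choose $A\in U$
with $\la\emptyset,A\ra\leq b$ or $\la\emptyset,A\ra\leq-b$, and let
$X:=z_0\cap A$. Every infinite subset of $X$ in $W$ belongs to $\Z$ and to
$[\emptyset,A]^\omega$. Hence $[X]^\omega$ is contained in $S$ in the first
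case, and disjoint from $S$ in the second. \eop

\section{On the dual-Ramsey property}

For $Y\in\parto$ and $j\in\omega$ let
$$u_j(Y):=Y(j)\cap\min(Y(j+1)).$$
This is the finite part of the $j$th block which comes before the next
block begins. A family $D$ of non-empty finite subsets of $\omega$ is
called {\em scattered\/} if for every $m$ the set
$D_m:=\{u\in D:\min(u)=m\}$ has countable closure in the Cantor space
$\mathcal P(\omega)$. Being scattered is a $\Pi^1_1$ property.

\begin{lm}\label{lm:cover}
Let $z$ be a $U$-real and let $Y\in L[z]$ be an infinite partition. There
is a scattered $D\in L$ such that $u_j(Y)\in D$ for almost all $j$.
\end{lm}

\proof Let $Y=F(z)$, where $F:\reals\to\parto$ is a Borel function in $L$,
and work in $L$. Let $v_m(x)$ be the set $u_j(F(x))$ with least element $m$
if there is one, and let $v_m(x):=\emptyset$ otherwise. Take $A\in U$ from
Fact~\ref{fct:diag} for an enumeration of the Borel sets
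$\{x:n\in v_m(x)\}$, where $m,n\in\omega$. The set
$$K_m:=\{x\subs\omega:x\setminus m\subs A\}$$
is compact, and its infinite members are dense in it.

Fix $m$. For every $n$ there is a $k\in A$ such that, for infinite
$x\in K_m$, the truth of $n\in v_m(x)$ depends only on $x\cap(k+1)$. So
$v_m$ is uniformly continuous on $K_m\cap\reals$, and it extends to a
continuous function on $K_m$. The range of this extension is compact. It is
also countable, because the values at infinite $x$ are finite sets, and
there are only countably many finite $x$. Therefore
$$D:=\{v_m(x):m\in\omega,\ x\in K_m\cap\reals\}\setminus\{\emptyset\}$$
is scattered. By absoluteness, $v_m(x)\in D\cup\{\emptyset\}$ holds for all
infinite $x\in K_m$ also in $L[z]$. Since $z\in K_m$ for almost all $m$,
the lemma follows. \eop

\begin{lm}\label{lm:escape}
Let $X\in\parto$, let $e\in\{0,1\}$, and let $\mathcal D$ be a countable
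set of scattered families. There is a $Y\in(X)^\omega$ such that
\begin{enumerate}
\item[(i)] for every $j\geq1$ with $j\equiv e\pmod2$, we have
$u_j(Y)=u_a(X)$ for some $a\geq j$;
\item[(ii)] for every $D\in\mathcal D$, there are infinitely many
$j\not\equiv e\pmod2$ with $u_j(Y)\notin D$.
\end{enumerate}
\end{lm}

\proof We choose numbers $1=a_1<a_2<\ldots$ and sets $F_j\subs a_{j+1}$
with $\min(F_j)=a_j$. For $j\geq1$ we put $Y(j):=\bigcup_{i\in F_j}X(i)$,
and all the remaining blocks of $X$ are joined to form $Y(0)$. Then
$$u_j(Y)=\bigcup_{i\in F_j}X(i)\cap\min(X(a_{j+1}))\qquad(j\geq1).$$
If $j\equiv e$, let $a_{j+1}:=a_j+1$ and $F_j:=\{a_j\}$. This gives (i).

We may assume $\mathcal D\neq\emptyset$. Distribute the other indices $j$
among the members of $\mathcal D$ so that each member gets infinitely many.
Suppose that $j$ is assigned to $D$, and let $m:=\min(X(a_j))$. There are
continuum many sets $\bigcup_{i\in F}X(i)$ with $F\subs\omega$ and
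$\min(F)=a_j$. So one of them lies outside the closure of $D_m$. For this
$F$ and a sufficiently large $a>a_j$, we have
$\bigcup_{i\in F}X(i)\cap\min(X(a))\notin D_m$. Put $a_{j+1}:=a$ and
$F_j:=F\cap a$. Then $u_j(Y)\notin D$. \eop

\begin{thm}\label{thm:dual}
In $W$ there is a $\Delta^1_2$ set of partitions which is not dual-Ramsey.
\end{thm}

\proof For $Y\in\parto$ and $e\in\{0,1\}$, let $\rho_e(Y)$ be the
$<_L$-least scattered $D\in L$ such that $u_j(Y)\in D$ for almost all
$j\equiv e\pmod2$. It exists by Theorem~\ref{thm:chain}(ii) and
Lemma~\ref{lm:cover}. Define
$$S:=\{Y\in\parto:\rho_0(Y)<_L\rho_1(Y)\}.$$
The relation ``$c$ enumerates the $<_L$-predecessors of the constructible
real $D$'' is $\Sigma^1_2$, and being scattered is $\Pi^1_1$. So the
relations $D=\rho_e(Y)$ are $\Sigma^1_2$. As $\rho_0$ and $\rho_1$ are
total, both $S$ and its complement are $\Sigma^1_2$.

Let $X\in\parto$. By Lemma~\ref{lm:cover} there is a scattered $D^*\in L$
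which contains $u_a(X)$ for almost all $a$. The set $\mathcal D$ of all
scattered $D\leq_LD^*$ is countable. For each $e$, Lemma~\ref{lm:escape}
gives a $Y\in(X)^\omega$ with
$$\rho_e(Y)\leq_LD^*<_L\rho_{1-e}(Y).$$
For $e=0$ this $Y$ belongs to $S$, and for $e=1$ it does not. Hence
$(X)^\omega$ meets both $S$ and its complement. \eop

\rmk The same proof, with the terms of a block sequence in place of the
sets $u_j(Y)$, gives a $\Delta^1_2$ set in $W$ for which Milliken's theorem
on infinite block sequences of finite sets fails.

\section{On other regularity properties}\label{sec:other}

We now choose the ultrafilter $U$ so that the model $W$ treats all cube
systems at once. Here we use the unrestricted Mathias forcing. It is proper
and has the Borel reading of names. Moreover, if $A'$ is a Mathias real
over a model $M$, then so is every infinite $x\subs^*A'$
(cf.\,\cite{Ma}, \cite{Jech}).

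\begin{lm}\label{lm:step}
Consider a cube system without a reduction. Let $N$ be a cube-free Borel
set, let $a:\reals\to Z$ be a Borel function, and let $A\in\reals$. Then
there are an infinite $A'\subs A$, a Borel function $p:\reals\to T$ and a
cube-free Borel set $N'$ disjoint from $N$, such that
$p(x)\in C_{a(x)}\cap N'$ for all infinite $x\subs^*A'$.
\end{lm}

\proof The statement that $N$ is cube-free is $\Pi^1_2$ in the codes. By
Shoenfield absoluteness there is a Mathias name $\dot p$ for an element of
$C_{a(\dot x)}\setminus N$.

We claim that $\dot p$ is forced to lie in a cube-free Borel set of the
ground model. Every condition has an extension $\la s,B\ra$ which forces
$\dot p=f(\dot x)$ for some Borel function $f$. Some neighborhood
$[t,B']^\omega\subs[s,B]^\omega$ has a cube-free image under $f$. Otherwise
we would obtain a reduction by composing $f$ with the canonical bijection
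from $\reals$ onto $[s,B]^\omega$. The analytic set $f[[t,B']^\omega]$ is
the union of its $\aleph_1$ Borel constituents, and this remains true in
every extension with the same $\omega_1$. The constituents are cube-free,
and $\la t,B'\ra$ forces that $\dot p$ lies in one of them. This proves the
claim.

Let $M$ be a countable elementary submodel of some large $H_\theta$ which
contains all the data, and let $A'\subs A$ be a Mathias real over $M$. For
infinite $x\subs^*A'$ let $p(x)$ be the value of $\dot p$ at $x$. Elsewhere
let $p$ be constant. Then $p$ is Borel. For infinite $x\subs^*A'$ we have
$p(x)\in C_{a(x)}\setminus N$, and by the claim $p(x)$ lies in a cube-free
Borel set belonging to $M$. The union of these countably many sets is
cube-free, by the definition of a cube system. Let $N'$ be this union minus
$N$. \eop

\begin{thm}\label{thm:local}
There is a Ramsey ultrafilter $U\in L$ such that the following holds in the
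corresponding model $W$. For every cube system of $L$ which has no
reduction in $L$, there is a set which is OD in $L(\R)$ and is not regular.
\end{thm}

\proof Work in $L$. List in order type $\omega_1$ all pairs consisting of a
cube system without a reduction and a Borel function $a_\xi$ from $\reals$
into its set $Z$. List also all colorings of $[\omega]^2$ with two colors.
We construct a $\subs^*$-decreasing sequence $\la A_\xi:\xi<\omega_1\ra$
of infinite sets, together with Borel sets $N^0_\xi$ and $N^1_\xi$.

At stage $\xi$, let $A$ be an infinite set which is almost contained in all
earlier $A_\eta$ and is homogeneous for the $\xi$th coloring. Let $N$ be
the union of the sets $N^0_\eta$ and $N^1_\eta$ chosen at those earlier
stages which dealt with the same cube system. This set is Borel and
cube-free. Apply Lemma~\ref{lm:step} twice, first to $N$ and then to
$N\cup N^0_\xi$. We get an infinite $A_\xi\subs A$, Borel functions
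$p^0_\xi,p^1_\xi$, and cube-free Borel sets $N^0_\xi,N^1_\xi$, disjoint
from each other and from $N$, such that
\begin{equation}\label{eq:hit}
p^e_\xi(x)\in C_{a_\xi(x)}\cap N^e_\xi
\quad\mbox{for $e\in\{0,1\}$ and all infinite }x\subs^*A_\xi.
\end{equation}
The sets $A_\xi$ generate a Ramsey ultrafilter $U$.

Fix one of the cube systems. In $W$ let $S$ be the union of the sets
$N^1_\xi$, taken over the stages which dealt with this system. As the
sequence of codes is constructible, $S$ is OD in $L(\R)$. By absoluteness,
$S$ is disjoint from the sets $N^0_\xi$ of the same system. Let $C_a$ be a
cube in $W$. By Theorem~\ref{thm:chain}(ii) there is a $U$-real $z$ with
$a\in L[z]$, so $a=a_\xi(z)$ for one of these stages $\xi$. We have
$z\subs^*A_\xi$, and (\ref{eq:hit}) is absolute. Thus $p^1_\xi(z)$ belongs
to $C_a\cap S$, and $p^0_\xi(z)$ belongs to $C_a\setminus S$. \eop

\noindent{\bf Proof of Theorem~\ref{thm:main}: }Take $U$ from
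Theorem~\ref{thm:local} and $W$ from Theorem~\ref{thm:chain}. The model
$L(\R)^W$ satisfies DC. Force over it with the countable partial functions
from $\omega_1$ to $2$. This adds no reals and well-orders the reals, so
the extension $W'$ is a model of ZFC. The forcing notion is homogeneous and
definable, so every set of reals which is OD in $W'$ is OD in $L(\R)^W$.
Now (a) follows from Theorem~\ref{thm:Ramsey}, (b) from
Theorem~\ref{thm:dual}, and (c) from Theorem~\ref{thm:local}. Finally (d)
holds because $W$ is a ccc extension of $L$ and $W'$ has the same reals as
$W$. \eop

\begin{cor}
Assume that ZF is consistent.
\begin{enumerate}
\item[(i)] For no $n\geq2$ does ZFC prove that all $\Sigma^1_n$ sets are
dual-Ramsey whenever all $\Sigma^1_n$ sets are Ramsey.
\item[(ii)] Consider a cube system given by an arithmetical definition,
which is provably a cube system. If ZFC proves that all OD sets are regular
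for this system whenever all OD sets are Ramsey, then ZFC proves that the
system has a reduction in $L$.
\end{enumerate}
\end{cor}

\proof Part (i) follows from (a) and (b) of Theorem~\ref{thm:main}. For
(ii), suppose that ZFC has a model in whose $L$ the system has no
reduction. The construction above, carried out over this $L$, gives a model
of ZFC in which all OD sets are Ramsey and some OD set is not regular. \eop

\section{Appendix}

We should say exactly where our result stops. Theorem~\ref{thm:main}(a)
allows constructible parameters, but not arbitrary reals. Halbeisen's
question in \cite{Ha} is stated for classes with real parameters, and that
version is not answered here. The same applies to Mathias's question
whether an inaccessible cardinal is needed to make all projective sets
Ramsey (cf.\,\cite{Ma}, \cite{DK}); by (a) and (d) we obtain only that the
parameter-free statement is compatible with $\omega_1=\omega_1^L$.

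The obstacle is the following. By the results of Judah and Shelah
\cite{JS}, the Ramsey property for $\Sigma^1_2$ sets with arbitrary
parameters requires dominating reals over every $L[r]$. One is therefore
led to iterations of Mathias forcing, and for these we have no analogue of
Lemma~\ref{lm:lift}. Such an analogue would be the main step towards the
following question:
\begin{center}
Is ZF+DC consistent with the statement that every set of reals is Ramsey\\
and some set of partitions is not dual-Ramsey?
\end{center}

\end{document}
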